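\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Xcc}{\Xi_{cc}}
\newcommand{\GeV}{\mbox{\,GeV}}
\newcommand{\nb}{\mbox{\,nb}}

\begin{document}

\begin{frontmatter}

\title{Production of doubly charmed baryons from the target:\\
sharp bounds on rapidity and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive sharp bounds on the laboratory rapidity distribution and mean
momentum of doubly charmed baryons formed from the intrinsic charm of a target
nucleon. They hold for a class of wavefunctions with arbitrary dependence on
the invariant mass of the Fock state. At least 65\% of the baryons have $y>2$,
and their mean momentum is at least $13.7\GeV$. We also solve the collinear
intrinsic charm model exactly and find a mean momentum of $26\GeV$. The signal,
earlier predicted to be nearly at rest, lies mainly in the rapidity range of
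the LHCb fixed-target program.
\end{abstract}

\end{frontmatter}

\section{Introduction\label{intro}}

Both members of the $\Xcc$ doublet have now been observed by the LHCb
Collaboration, with masses close to $3.62\GeV$~\cite{LHCb2017,LHCb2026}. In
hadronic collisions they can be produced by hard parton scattering, which has
been calculated for fixed targets at the LHC in Refs.~\cite{Chen2014,Chen2019}.
They can also be set free from the intrinsic charm component
$|uudc\bar cc\bar c\rangle$ of the nucleon~\cite{BHPS,Vogt1995,Anikeev2017}.

Following a proposal in Ref.~\cite{Brodsky2017}, Groote and Koshkarev applied
the second mechanism to the target nucleon~\cite{GK2017}. They obtained a mean
laboratory momentum of about $1.5\GeV$. They concluded that the baryons are
within reach of STAR at $|y|<1$ and hard to detect with SMOG@LHCb at $y>2$. A
later note argues that intrinsic charm from the target cannot be studied at
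SMOG at all~\cite{GK2019}. On the other hand, LHCb has searched for single
intrinsic charm in just this configuration~\cite{LHCb2019}, and Vogt has
calculated its contribution to $J/\psi$ and $D$ production
there~\cite{Vogt2023}. Vogt has also computed tetraquark distributions from
Fock states with seven and nine partons~\cite{Vogt2024}. These calculations
integrate one model wavefunction numerically, with cutoffs on the transverse
momenta. Pumplin has compared several wavefunctions for single intrinsic
charm~\cite{Pumplin2006}.

The wavefunction of the double intrinsic charm state is unknown, and therefore
a single model cannot settle where to search. In this paper we determine the
largest possible fraction of slow baryons over a whole class of wavefunctions.
The answer, Eq.~(\ref{eq:main}), is our main result. To our knowledge neither
this bound nor the exact solution of the model of Ref.~\cite{GK2017} in
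Sec.~\ref{exact} has been given before. We apply both to STAR and SMOG@LHCb.

\section{Revisiting the kinematic limit\label{kin}}

We work in the rest frame of the target with the beam along $+z$, and write
$p^\pm=E\pm p_z=m_Te^{\pm y}$. The masses of the nucleon and of the baryon are
taken to be $m=0.938\GeV$ and $M=3.62\GeV$. The light-cone kinematics of this
section is standard (see e.g.\ Ref.~\cite{FS1981}). We go through it because
Refs.~\cite{GK2017,GK2019} use the resulting limit in the wrong direction.

Let a proton with four-momentum $b$ hit a free nucleon and produce a $\Xcc$ with
four-momentum $p$. The rest of the final state has baryon number one and hence a
mass of at least $m$, so that
\[
(b^++m-p^+)(b^-+m-p^-)\ge m^2=b^+b^- ,
\]
where both factors are positive. Since $b^-\le m$, we have $p^-\le2m$ and thus
$p^+\ge M^2/(2m)>m$. The first factor is then smaller than $b^+$, and the second
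must exceed $b^-$. At every beam energy we obtain
\begin{equation}\label{eq:minus}
p^-\le m .
\end{equation}
The same argument applies to any group of final particles with baryon number
one and mass above $\sqrt2\,m$. Using
\begin{equation}\label{eq:map}
y=\ln\frac{m_T}{p^-},\qquad p_z=\frac12\Big(\frac{m_T^2}{p^-}-p^-\Big)
\end{equation}
and $m_T\ge M$, we find
\begin{equation}\label{eq:limit}
y\ge\ln\frac Mm=1.35,\qquad p_z\ge\frac{M^2-m^2}{2m}=6.5\GeV .
\end{equation}
The last expression is the one in Eq.~(6) of Ref.~\cite{GK2017}, which is called
a maximum in Ref.~\cite{GK2019}. It belongs to the largest momentum fraction
$p^-/m=1$. However, $p_z$ decreases with $p^-$, so it is the \emph{minimum} of
the laboratory momentum. A mean value of $1.5\GeV$ is excluded by energy and
momentum conservation.

The expectation of baryons at rest comes from the fact that the constituents of
a Fock state tend to have equal rapidities. If the state has the invariant mass
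$W$, equal rapidities mean momentum fractions $x_i=m_{T,i}/W$. Once the
constituents are on shell with $p_i^-=x_im$, their common rapidity is
$\ln(W/m)$. This is far from zero for a state with four charm quarks and
antiquarks.

Equation~(\ref{eq:limit}) still allows the whole signal to lie at
$1.35<y<2$, between the two experimental windows. Excluding this requires
information on the Fock state.

\section{Theoretical background\label{base}}

In the intrinsic charm mechanism a soft interaction with the beam puts the Fock
state on shell. The result is a system with baryon number one, four-momentum
$P$ and mass $W$, and Eq.~(\ref{eq:minus}) gives $P^-\le m$. For small momentum
transfer and high beam energy one has $P_T=0$ and $P^-=m$, which we call the
soft limit. In this limit the constituents are distributed as in the Fock
state~\cite{Pumplin2006}. We write their distribution as
\begin{equation}\label{eq:fock}
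d\Pr=F\,\delta\Big(1-\sum_ix_i\Big)\,\delta^{(2)}\Big(\sum_i\vec k_i\Big)
\prod_{i=1}^nx_i^{\,a}\,\frac{dx_i\,d^2k_i}{x_i},\qquad
W^2=\sum_{i=1}^n\frac{m_i^2+k_i^2}{x_i}.
\end{equation}
The form used by Brodsky, Hoyer, Peterson and Sakai (BHPS) has $a=1$ and
$F\propto(W^2-m^2)^{-2}$~\cite{BHPS,Vogt1995}. Pumplin's form has $a=0$. Both
need a form factor to be normalizable. We allow any $a\ge0$, any quark masses
and any normalizable $F(W^2)\ge0$.

The system turns into the baryon and a recoil of mass $M_R$. The recoil contains
two charm antiquarks, and its threshold is $2m_D=3.73\GeV$. We will only use
\begin{equation}\label{eq:recoil}
M_R\ge M .
\end{equation}
Let $E^*$ and $p^*$ be the energy and momentum of the baryon in the rest frame
of the system. The fraction $x=p^-/P^-$ lies between $x_\pm=(E^*\pm p^*)/W$,
where
\begin{equation}\label{eq:xpm}
x_+x_-=\frac{M^2}{W^2},\qquad x_++x_-=1-\frac{M_R^2-M^2}{W^2}\le1 .
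\end{equation}

Our dynamical assumption is the following. At fixed $P$ and $M_R$, the density
of $x$ on $[x_-,x_+]$ is proportional to a function $g$ for which
\begin{equation}\label{eq:g}
g(x)\mbox{ is non-increasing}\quad\mbox{and}\quad g(1-x)\ge g(x)
\qquad\mbox{for }\tfrac12\le x\le x_+ .
\end{equation}
The function may depend on $P$ and $M_R$. We assume nothing about the
distribution of $W$ and $M_R$. Condition~(\ref{eq:g}) is satisfied in two
general situations.

The first is isotropic dissociation, familiar from the nova model of
diffraction~\cite{Jacob1972}. Here $x$ is linear in the cosine of the decay
angle, and $g=1$. For $a=0$ the measure~(\ref{eq:fock}) at fixed $W$ is the
invariant phase space and is isotropic. This remains true if $F$ also depends on
the invariant masses of subsystems. Isotropy survives any Lorentz covariant
hadronization of the system that conserves its four-momentum, including the
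decays of excited states.

The second is coalescence for arbitrary $a\ge0$. Let $n_1$ of the partons form
the baryon, with conservation of four-momentum, and let the other $n_2\ge n_1$
partons form the recoil. For $|uudc\bar cc\bar c\rangle$ one has $n_1=3$ and
$n_2=4$. We substitute $x_i=xz_i$, $\vec k_i=z_i\vec k+\vec l_i$ in the first
group and $x_j=(1-x)z_j$, $\vec k_j=-z_j\vec k+\vec l_j$ in the second. The
masses of the two groups and the coalescence probability depend only on the
internal variables $z$ and $\vec l$. The measure factorizes into an internal
part and
\[
F(W^2)\,x^{an_1}(1-x)^{an_2}\,\frac{dx\,d^2k}{x(1-x)},\qquad
W^2=\frac{M^2+k^2}{x}+\frac{M_R^2+k^2}{1-x}.
\]
After the azimuthal integration, $d^2k=\pi x(1-x)\,dW^2$. Hence
$g(x)=x^{an_1}(1-x)^{an_2}$ for every $F$. This function does not increase for
$x\ge n_1/(n_1+n_2)$, and $g(1-x)/g(x)=[x/(1-x)]^{a(n_2-n_1)}$. Both parts of
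Eq.~(\ref{eq:g}) follow.

\section{Distributions of the doubly charmed baryons\label{bounds}}

Assume Eqs.~(\ref{eq:recoil}) and~(\ref{eq:g}) and $P^-\le m$. Let $P_T=0$, or
let the dissociation be isotropic with arbitrary $P_T$. We show that for
$\ln(M/m)\le y_0\le\ln(2M/m)$
\begin{equation}\label{eq:main}
\Pr(y<y_0)\le\Phi(y_0)=\frac12\left[1-\sqrt{\frac{(q-1)(5-q^2)}{(3-q)^3}}\,
\right],\qquad q=\sqrt{5-\frac{m^2}{M^2}\,e^{2y_0}} .
\end{equation}
For the momentum we show that
\begin{align}
\langle p_z\rangle&\ge\frac{M^2}{m}-\frac m4=13.7\GeV,\label{eq:mean}\\
\Pr\big(p^+<2\rho M^2/m\big)&\le\frac12-\sqrt{\rho(1-\rho)},\qquad
\tfrac12\le\rho\le1 .\label{eq:mom}
\end{align}
None of the three bounds can be improved under these assumptions. Their right
hand sides contain neither $P$ nor $M_R$. It is therefore enough to derive them
at fixed $P$ and $M_R$, after which they hold for any average.

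We start with the distribution of $x$. If $x_+\le1/2$, then $p^-\le m/2$, so
that $y\ge\ln(2M/m)$ and $p^+\ge2M^2/m$. The probabilities in
Eqs.~(\ref{eq:main}) and~(\ref{eq:mom}) then vanish. For $x_+>1/2$ we put
\[
x_+=\frac{1+\beta}2,\qquad x=\frac{1+\beta u}2,\qquad 0<\beta<1,\quad u\le1 .
\]
By Eq.~(\ref{eq:xpm}) the range of $u$ contains $[-1,1]$. The second part of
Eq.~(\ref{eq:g}) gives $\Pr(u>0)\le1/2$ and $\langle u\rangle\le0$. The first
part says that the density of $u$ does not increase on $[0,1]$, so that the
interval $[u_0,1]$ carries at most the fraction $1-u_0$ of $\Pr(u>0)$.
Therefore,
\begin{equation}\label{eq:tail}
\Pr(u>u_0)\le\frac{1-u_0}2\quad(0\le u_0\le1),\qquad
\langle x\rangle\le\frac12 .
\end{equation}
The last inequality is trivially true for $x_+\le1/2$ as well.

By Eq.~(\ref{eq:map}), $p_z\ge\frac12[M^2/(mx)-mx]$ for any $P_T$. This function
of $x$ is convex and decreasing. Jensen's inequality and
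$\langle x\rangle\le1/2$ give Eq.~(\ref{eq:mean}).

For the other two bounds we need the transverse momentum, which is fixed by $x$,
$W$ and $M_R$. Consider first $P_T=0$. In the rest frame of the system
$p^++p^-=2E^*$, which means $p^+/P^+=x_++x_--x$. With $P^+=W^2/P^-$ and
Eq.~(\ref{eq:xpm}) we obtain
\[
p^+=\frac{M^2}{P^-}\left(\frac1{x_+}+\frac{x_+-x}{x_+x_-}\right).
\]
This decreases with $x_-$ and with $P^-$. Inserting $x_-\le1-x_+$ and $P^-\le m$
leads to
\begin{equation}\label{eq:pm}
p^+\ge\frac{2M^2}m\,\frac{1-\beta u}{1-\beta^2},\qquad
p^-\le\frac m2\,(1+\beta u).
\end{equation}
Consequently, $p^+<2\rho M^2/m$ requires
$u>(1-\rho)/\beta+\rho\beta\ge2\sqrt{\rho(1-\rho)}$. Together with
Eq.~(\ref{eq:tail}) this gives Eq.~(\ref{eq:mom}).

For the rapidity we define $r=m^2e^{2y_0}/(4M^2)=(5-q^2)/4\in[\frac14,1]$ and
$t=r(1-\beta^2)\in(0,r)$. Since $e^{2y}=p^+/p^-$, Eq.~(\ref{eq:pm}) shows that
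$y<y_0$ requires $(1-\beta u)/(1+\beta u)<t$, that is
\begin{equation}\label{eq:u0}
u>u_0(t)=\frac1\beta\,\frac{1-t}{1+t}=\frac{1-t}{1+t}\sqrt{\frac r{r-t}} .
\end{equation}
The logarithmic derivative
\[
\frac{d\ln u_0^2}{dt}=\frac1{r-t}-\frac4{1-t^2}
=\frac{q^2-(2-t)^2}{(1-t^2)(r-t)}
\]
changes from negative to positive at $t=2-q$. At this point
$r-t=(q-1)(3-q)/4$, and thus
\[
\inf_tu_0^2(t)=\frac{(q-1)(5-q^2)}{(3-q)^3}.
\]
Equation~(\ref{eq:tail}) now gives Eq.~(\ref{eq:main}).

It remains to treat isotropic dissociation with $P_T\ne0$. The ratio $p^+/P^+$
is uniform on $[x_-,x_+]$ for any $P_T$, while $P^+=(W^2+P_T^2)/P^-$ grows with
$P_T$. So Eq.~(\ref{eq:mom}) persists. The condition $y<y_0$ can be written as
$\ell(p)<0$, where $\ell(p)=p_z\cosh y_0-E\sinh y_0=m_T\sinh(y-y_0)$ is the
component of $p$ along a spacelike unit vector. In the rest frame of the system
\[
\ell(p)=SE^*+\sqrt{1+S^2}\,p^*\cos\vartheta,\qquad S=\ell(P)/W,
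\]
with $\vartheta$ measured from a fixed axis. The system has a rapidity of at
least $Y=\ln(W/m)\ge y_0$ and a transverse mass of at least $W$. Hence
$S\ge\sinh(Y-y_0)$, and
\begin{equation}\label{eq:iso}
\Pr(y<y_0)\le\frac12\max\Big\{0,\;1-\frac{E^*}{p^*}\tanh(Y-y_0)\Big\},
\end{equation}
with equality in the soft limit. Now let $t=m^2e^{2y_0}/W^2$, so that
$\tanh(Y-y_0)=(1-t)/(1+t)$. From $E^*\le W/2$ we have
$(p^*/E^*)^2\le1-4M^2/W^2=1-t/r$. The subtracted term in Eq.~(\ref{eq:iso}) is
therefore at least $u_0(t)$, and Eq.~(\ref{eq:main}) follows again.

To see that the bounds are sharp, take $g=1$ and $M_R=M$ in the soft limit. Then
Eqs.~(\ref{eq:tail}) and~(\ref{eq:pm}) are equalities, and
$\beta^2=1-4M^2/W^2$. Equation~(\ref{eq:main}) is saturated by a mass spectrum
concentrated at $W^2=m^2e^{2y_0}/(2-q)$, Eq.~(\ref{eq:mom}) at
$\beta^2=(1-\rho)/\rho$, and Eq.~(\ref{eq:mean}) for $W\to2M$. The endpoints of
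the ranges of $y_0$ and $\rho$ are reached as limits.

Numerically,
\begin{equation}\label{eq:numbers}
\Phi(1.5)=0.012,\qquad\Phi(1.75)=0.105,\qquad\Phi(2)=0.350 .
\end{equation}
Thus at least 65\% of the baryons have $y>2$. Since $|\vec p\,|<10\GeV$ implies
$p^+<20.64\GeV$, Eq.~(\ref{eq:mom}) shows that at most $6.1\%$ have a momentum
below $10\GeV$. Little is lost by using Eq.~(\ref{eq:recoil}) in place of the
physical threshold: for $M_R=3.73\GeV$ and $W^2=60\GeV^2$, the soft limit of
Eq.~(\ref{eq:iso}) gives $\Pr(y<2)=0.327$.

An upper edge of the rapidity window can be included with a mild restriction on
$W$. In the soft limit the largest rapidity is $\ln[M/(mx_-)]$. By
Eq.~(\ref{eq:xpm}), $x_-\le1/2$ and $x_-(1-x_-)\ge M^2/W^2$. For $W\le17.8\GeV$
this gives $x_->0.043$ and $y<4.5$, so that
\begin{equation}\label{eq:window}
\Pr(2<y<4.5)\ge0.65 .
\end{equation}
For isotropic dissociation Eq.~(\ref{eq:window}) holds up to $W=50\GeV$. Indeed,
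$\tanh(y-Y)$ is then uniform between $\pm p^*/E^*$. For $2\le Y\le4.5$ the
window therefore contains at least the fraction
$\frac12[\tanh(Y-2)+\tanh(4.5-Y)]$. This function is concave in $Y$, and it
equals $0.83$ at $W=17.8\GeV$ and $0.72$ at $W=50\GeV$.

Some calculations use separate cutoffs on the $k_i$ and simply add the fractions
$x_i$ of the coalescing quarks~\cite{Vogt2023,Vogt2024}. They need not satisfy
Eq.~(\ref{eq:g}). However, if the distribution is symmetric under
$c\leftrightarrow\bar c$ and among the light quarks, the disjoint groups $ccq$
and $\bar c\bar cq'$ have identically distributed fractions whose sum is at most
one. Then $\langle x\rangle\le1/2$ and $\Pr(x>1/2)\le1/2$. In such models
Eq.~(\ref{eq:mean}) still holds, and at least half of the baryons have
$y\ge\ln(2M/m)=2.04$.

\section{Solving the collinear model\label{exact}}

The distributions of Ref.~\cite{GK2017} are based on the collinear BHPS model
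with massless light quarks. For constant $\alpha_s$ it reads
\begin{equation}\label{eq:bhps}
d\Pr\propto\delta\Big(1-\sum_{i=1}^7x_i\Big)
\Big(\sum_{i=1}^4\frac1{x_i}\Big)^{-2}\prod_{i=1}^7dx_i ,
\end{equation}
where $i=1,2$ are the charm quarks and $i=3,4$ the antiquarks. We give the baryon
the fraction $x=x_1+x_2$ of the diquark. This yields $\langle x\rangle=1/3$, the
value quoted in Ref.~\cite{GK2017}. We work in the soft limit with $p_T=0$, so
that $y=\ln[M/(mx)]$. A transverse momentum would increase $y$ and $p_z$.

We substitute $(x_1,\dots,x_4)=X\,(vh,\,v(1-h),\,\bar vh',\,\bar v(1-h'))$ with
$\bar v=1-v$, so that $x=Xv$. The Jacobian is $X^3v\bar v$, and the light quarks
contribute a factor $(1-X)^2/2$. With $A=h(1-h)$ and $A'=h'(1-h')$ the
distribution factorizes,
\begin{equation}\label{eq:factor}
d\Pr=168X^5(1-X)^2dX\cdot\frac{(v\bar v)^3J(v)}{N_3}\,dv,\qquad
J(v)=\int_0^1\!\!\int_0^1\frac{A^2A'^2\,dh\,dh'}{(vA+\bar vA')^2},
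\end{equation}
where $N_k=\int_0^1(v\bar v)^kJ(v)\,dv$.

Let $z=v/\bar v$ and $w=zA/A'$. The integrand of $v\bar vJ$ is $AA'w/(1+w)^2$,
and we insert the Mellin representation
\[
\frac w{(1+w)^2}=\int_{-i\infty}^{i\infty}\frac{d\nu}{2\pi i}\,
\frac{\pi\nu}{\sin\pi\nu}\,w^\nu .
\]
The integrals over $h$ and $h'$ give the beta functions
$B(2+\nu,2+\nu)B(2-\nu,2-\nu)$. With the reflection formula of the gamma
function this leads to
\begin{equation}\label{eq:mellin}
v\bar vJ=\int_{-i\infty}^{i\infty}\frac{d\nu}{2\pi i}\,
\frac{\pi^2\cos\pi\nu}{\sin^2\pi\nu}\,Q(\nu)\,z^\nu,\qquad
Q(\nu)=\frac{\nu^2(1-\nu^2)}{4(1-4\nu^2)(9-4\nu^2)} .
\end{equation}
The poles of $Q$ are cancelled by the cosine. For $v<1/2$ we close the contour
to the right and obtain
\begin{equation}\label{eq:series}
v\bar vJ(v)=\sum_{n=1}^\infty(-1)^{n+1}z^n\big[Q(n)\ln z+Q'(n)\big].
\end{equation}
The other half follows from $J(v)=J(1-v)$. As a check, the first term gives
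$J(0)=Q'(1)=1/30=\int_0^1A^2dh$.

The normalization and the mean momentum require $N_3$ and $N_2$. Integrating
Eq.~(\ref{eq:mellin}) with the weight $(v\bar v)^{k-1}$ replaces $z^\nu$ by
$B(k+\nu,k-\nu)$. This gives $N_2=L[f]/24$ and $N_3=L[(4-\nu^2)f]/480$, where
\begin{align*}
f&=\frac{(1-\nu^2)^2}{(1-4\nu^2)(9-4\nu^2)}
=\frac1{16}+\frac{9/128}{1-4\nu^2}-\frac{25/128}{9-4\nu^2},\\
(4-\nu^2)f&=\frac7{32}-\frac{\nu^2}{16}+\frac{135/512}{1-4\nu^2}
-\frac{175/512}{9-4\nu^2},\\
L[\varphi]&=\int\frac{d\nu}{2\pi i}\,\frac{(\pi\nu)^3\cos\pi\nu}{\sin^3\pi\nu}\,
\varphi(\nu)=\frac12\int\frac{d\nu}{2\pi i}\,\frac{\pi^2}{\sin^2\pi\nu}\,
\big(\nu^3\varphi\big)' .
\end{align*}
The last step is an integration by parts, and the contour can be moved to
$\mathrm{Re}\,\nu=1/4$. On this contour, with the measure
$\pi^2d\nu/(2\pi i\sin^2\pi\nu)$, the integrals of $1$, $\nu^2$ and $\nu^4$ are
$1$, $1/6$ and $-1/30$. For half-integer $j$ the integral of $(\nu+j)^{-2}$ is
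$2\sum_{n\ge1}(n+j)^{-3}$, because the residue at $\nu=-j$ vanishes. Therefore,
\[
L[1]=\frac14,\quad L[\nu^2]=-\frac1{12},\quad
L\Big[\frac1{1-4\nu^2}\Big]=\frac{7\zeta(3)}{16}-\frac38,\quad
L\Big[\frac1{9-4\nu^2}\Big]=\frac{63\zeta(3)}{16}-\frac{113}{24},
\]
and
\begin{equation}\label{eq:norm}
N_2=\frac{698-567\zeta(3)}{18432},\qquad N_3=\frac{134-105\zeta(3)}{40960}.
\end{equation}
Equations~(\ref{eq:factor}), (\ref{eq:series}) and~(\ref{eq:norm}) determine the
distribution completely. From $\langle1/X\rangle=8/5$,
$\langle1/v\rangle=N_2/(2N_3)$ and Eq.~(\ref{eq:map}) we obtain
\begin{equation}\label{eq:exactmean}
\langle p_z\rangle=\frac{8\,[698-567\zeta(3)]}{9\,[134-105\zeta(3)]}\,
\frac{M^2}m-\frac m6=26.1\GeV .
\end{equation}

The rapidity fractions can be enclosed without summing the series. If $J$ were
constant, the moments of $x$ would be
$\langle x^k\rangle=282240/[(k+4)(k+5)(k+6)^2(k+7)^2(k+8)]$. By partial
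fractions the corresponding cumulative distribution is
\[
G(\xi)=490\xi^4-4704\xi^5-9800\xi^6+13280\xi^7+735\xi^8
-(11760\xi^6+6720\xi^7)\ln\xi .
\]
The actual $J$ is convex, as its integrand is, and it is symmetric about
$v=1/2$. Hence it increases with $|v-1/2|$ and is at most $1/30$. The true
density is thus at most $1/(4200N_3)<1.253$ times the one with constant $J$.
Moreover, for $\xi\ge1/2$ the probability of $Xv>\xi$ at given $|v-1/2|$ also
increases with $|v-1/2|$. By Chebyshev's integral inequality the weight $J$ can
only enlarge its average. Together,
\[
1-G(\xi)\le\Pr(x>\xi)\le1.253\,[1-G(\xi)]\qquad(\xi\ge\tfrac12).
\]
The rapidity $y=2$ corresponds to $\xi=0.5223$, where $1-G=0.0964$. The rapidity
$y=4.5$ corresponds to $\xi=0.0429$, where $\Pr(x<\xi)\le1.253\,G<0.0015$. We
conclude that
\begin{equation}\label{eq:bhpswindow}
0.877\le\Pr(2<y<4.5)\le0.904 .
\end{equation}

\section{Production at fixed-target experiments\label{crsec}}

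Table~\ref{tab} collects the results for a free nucleon. In order to turn the
fractions into cross sections we take the total cross sections from
Ref.~\cite{GK2017}. We do not reassess their normalization, which depends on the
unknown probability of the double intrinsic charm state. The fractions are
independent of it.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & Ref.~\cite{GK2017} & General bound & Collinear model\\
\hline
Mean momentum & about $1.5\GeV$ & $\ge13.7\GeV$ & $26.1\GeV$\\
Fraction at $|y|<1$ & considered observable & $0$ & $0$\\
Fraction at $y>2$ & considered problematic & $\ge65\%$ & $88$--$90\%$\\
\hline
\end{tabular}
\caption{\label{tab}Laboratory kinematics of $\Xcc$ baryons from the intrinsic
charm of a free target nucleon. The last two columns are derived in
Secs.~\ref{bounds} and~\ref{exact}.}
\end{table}

For STAR with a $200\GeV$ proton beam the total cross section was estimated to be
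$15$--$23\nb$. On a free nucleon none of it lies at $|y|<1$. The same is true if
the cut is applied to the tracks. The velocity $p_z/E$ of the baryon is the
energy-weighted mean of those of its decay products, so at least one of them has
$y\ge1.35$.

In a nucleus the dissociating system can have $\alpha=P^-/m>1$. A baryon at rest
would need $\alpha\ge M/m=3.86$, which is more than the light-cone momentum of
three nucleons. A baryon with $y<1$ needs $x>1.419/\alpha$. We continue to assume
Eqs.~(\ref{eq:recoil}) and~(\ref{eq:g}). As $x>\xi\ge1/2$ implies $u>2\xi-1$,
Eq.~(\ref{eq:tail}) gives $\Pr(x>\xi)\le1-\xi$ for any $P_T$. At fixed $\alpha$
the probability of $y<1$ therefore vanishes for $\alpha\le1.419$, and it is at
most $1-1.419/\alpha$ for $1.419\le\alpha\le2.838$. The function
$0.35\,\alpha(\alpha-1)^2-\alpha+1.419$ is convex for $\alpha\ge1$. It lies above
its tangent $0.01055+0.0045\,(\alpha-1.7)$ and is thus positive there. For
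$\alpha>2.838$ we have $0.35\,(\alpha-1)^2>1$. In all three ranges the
probability is at most $0.35\,(\alpha-1)^2$, and averaging over the events gives
\begin{equation}\label{eq:nucl}
\Pr(y<1)\le0.35\,\big\langle(\alpha-1)^2\big\rangle .
\end{equation}
This holds for any distribution of $\alpha$, including the tails caused by
short-range correlations. To estimate its size we use the impulse approximation
and neglect rescattering and the energy dependence of the cross section. Then
$\langle(\alpha-1)^2\rangle\approx2\langle T\rangle/(3m)$, where
$\langle T\rangle$ is the mean kinetic energy of a bound nucleon. For
$\langle T\rangle=40$\,MeV this limits the fraction at $y<1$ to about 1\%, or
about $0.2\nb$.

For SMOG@LHCb the total cross section was estimated to be $13$--$20\nb$. We use
the soft limit and neglect Fermi motion, which is absent for a hydrogen target.
If the Fock state lies in the mass range of Eq.~(\ref{eq:window}), we obtain
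\[
\sigma(\Xcc,\;2<y<4.5)\ge0.65\,\sigma(\Xcc)\approx8\mbox{--}13\nb .
\]
In the collinear model Eq.~(\ref{eq:bhpswindow}) gives $11$--$18\nb$. These
numbers refer to the rapidity of the baryon. Branching fractions and the
acceptance and efficiency for the decay tracks have to be applied in addition.

\section{Conclusion\label{conclusion}}

Doubly charmed baryons from the intrinsic charm of a free target nucleon are
relativistic in the laboratory. Their momentum exceeds $6.5\GeV$ for kinematic
reasons alone. Under the assumptions of Sec.~\ref{bounds}, which leave the mass
spectrum of the Fock state arbitrary, we have found the optimal bounds on the
slow part of their rapidity distribution and on their mean momentum. At least
65\% have $y>2$, and the mean momentum is at least $13.7\GeV$. The exact
solution of the collinear BHPS model gives $88$--$90\%$ and $26.1\GeV$.

The roles of the two experiments are thus the reverse of those proposed in
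Ref.~\cite{GK2017}. Where Eq.~(\ref{eq:window}) applies, an LHCb limit on the
cross section at $2<y<4.5$ on hydrogen becomes a limit on the total intrinsic
production from the target after division by $0.65$, with no need to choose a
form factor.

Finally, the derivation of Eqs.~(\ref{eq:main})--(\ref{eq:mom}) applies to any
hadron for which Eqs.~(\ref{eq:recoil}) and~(\ref{eq:g}) hold, for example to the
tetraquark $T_{cc}^+$ from an isotropic dissociation. For a $\bar D$ meson from
single intrinsic charm it only places the median at $y\ge\ln(2m_D/m)=1.38$. It is
the mass of the second charm pair that moves most of the signal beyond $y=2$ for
all the wavefunctions considered here.

\begin{thebibliography}{99}

\bibitem{LHCb2017} R.~Aaij {\it et al.} [LHCb Collaboration],
Phys.\ Rev.\ Lett.\ {\bf119}, 112001 (2017)

\bibitem{LHCb2026} R.~Aaij {\it et al.} [LHCb Collaboration], arXiv:2603.28456

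\bibitem{Chen2014} G.~Chen {\it et al.},
Phys.\ Rev.\ D {\bf89}, 074020 (2014), arXiv:1401.6269

\bibitem{Chen2019} G.~Chen, X.G.~Wu and S.~Xu,
Phys.\ Rev.\ D {\bf100}, 054022 (2019), arXiv:1903.00722

\bibitem{BHPS} S.J.~Brodsky, P.~Hoyer, C.~Peterson and N.~Sakai,
Phys.\ Lett.\ B {\bf93}, 451 (1980)

\bibitem{Vogt1995} R.~Vogt and S.J.~Brodsky, Phys.\ Lett.\ B {\bf349}, 569 (1995)

\bibitem{Anikeev2017} S.~Koshkarev and V.~Anikeev,
Phys.\ Lett.\ B {\bf765}, 171 (2017), arXiv:1605.03070

\bibitem{Brodsky2017} S.J.~Brodsky, V.A.~Bednyakov, G.I.~Lykasov, J.~Smiesko and
S.~Tokar, Prog.\ Part.\ Nucl.\ Phys.\ {\bf93}, 108 (2017), arXiv:1612.01351

\bibitem{GK2017} S.~Groote and S.~Koshkarev,
Eur.\ Phys.\ J.\ C {\bf77}, 509 (2017), arXiv:1704.02850

\bibitem{GK2019} S.~Groote and S.~Koshkarev, arXiv:1901.04193

\bibitem{LHCb2019} R.~Aaij {\it et al.} [LHCb Collaboration],
Phys.\ Rev.\ Lett.\ {\bf122}, 132002 (2019), arXiv:1810.07907

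\bibitem{Vogt2023} R.~Vogt, arXiv:2304.09356

\bibitem{Vogt2024} R.~Vogt, arXiv:2405.09018

\bibitem{Pumplin2006} J.~Pumplin,
Phys.\ Rev.\ D {\bf73}, 114015 (2006), arXiv:hep-ph/0508184

\bibitem{FS1981} L.L.~Frankfurt and M.I.~Strikman, Phys.\ Rept.\ {\bf76}, 215 (1981)

\bibitem{Jacob1972} M.~Jacob and R.~Slansky, Phys.\ Rev.\ D {\bf5}, 1847 (1972)

\end{thebibliography}

\end{document}
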